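# Complete volumetric locking of the reduced-integration serendipity elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eight-node quadrilateral with 2×2 Gauss integration and the twenty-node brick with 2×2×2 Gauss integration have been standard remedies for volumetric locking since the 1970s. We prove that they are not locking-free on general shape-regular meshes. For every load on the unit square we construct quasi-uniform meshes, whose elements tend in shape to squares, on which the discrete displacement tends to zero. This happens in the incompressible limit, and whenever the Lamé parameter satisfies $\lambda h^4\to\infty$. The brick fails in the same way on extruded meshes. The proof exhibits a discrete pressure that turns the incompressibility condition into an additional constraint on smooth fields, and shows that the mesh can be chosen so that this constraint approximates the load. We also prove that the plane element is stable on all shape-regular quasi-uniform meshes and converges when $\lambda h^2\to0$.

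**Key words.** Reduced integration, serendipity elements, locking, Stokes problem, spurious pressure modes

**AMS subject classifications.** 65N12, 65N30, 74B05, 76D07

## 1. Introduction

Displacement finite elements tend to become too stiff when a material is nearly incompressible. A common remedy is to evaluate the energy with fewer quadrature points, so that incompressibility is imposed less often. The eight-node serendipity quadrilateral with the 2×2 Gauss rule is among the earliest examples [13, 9]. Together with the twenty-node brick, it remains a general-purpose element in engineering codes. Its use for incompressible problems rests on experience and on a constraint count [8, 4]: a large plane mesh has six unknowns, but only four constraints, per element. We ask whether the computed displacement actually converges on all shape-regular meshes.

The model problem is to find $u:\Omega\to\mathbb R^d$ and $p:\Omega\to\mathbb R$ with

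$$
-\operatorname{div}\varepsilon(u)+\nabla p=f\ \text{ in }\Omega,\qquad
\operatorname{div}u+\lambda^{-1}p=0\ \text{ in }\Omega,\qquad
u=0\ \text{ on }\partial\Omega. \tag{1.1}
$$

Here $\Omega=(0,1)^d$ with $d=2$ or $3$, $f\in L^2(\Omega)^d$, $\varepsilon(u)$ is the symmetric gradient, and $\lambda\in[1,\infty]$. The value $\lambda=\infty$ gives the Stokes problem. We write $u^\lambda$ for the solution.

Malkus and Hughes [7] identified reduced integration with a mixed method. For the elements considered here, that method violates the inf-sup condition. This alone does not decide our question, because the displacement may converge even though the pressure is unstable. Johnson and Pitkäranta [5] proved such convergence for the four-node and nine-node elements on rectangular meshes. Pitkäranta and Stenberg [10] treated the four-node element on a class of irregular meshes. Boland and Nicolaides [2] used a modulated checkerboard pressure to show that the pressure of the four-node element can fail to converge. Sani, Gresho, Lee and Griffiths [11] observed that distorting a mesh turns exact spurious pressure modes into approximate ones. Our construction uses both of these ideas.

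Serendipity elements also lose approximation order on trapezoids, as shown by Lee and Bathe [6] and by Arnold, Boffi and Falk [1], and our meshes are modulated versions of the trapezoidal meshes in [1]. That loss still leaves first-order approximation. We know of no earlier proof or disproof of convergence, uniformly in $\lambda$, for the reduced-integration serendipity elements on general meshes.

Our main result, Theorem 6.2, gives a negative answer in a strong form. For every load there are meshes, obtained by moving the vertices of the uniform square mesh by $o(h)$, on which the discrete solution tends to zero. Unless the load is a gradient, the relative error then tends to one. The mesh sequence depends on the load. On a fixed sequence of the type we construct, convergence fails for all loads outside a hyperplane.

Sections 2 and 3 fix the notation and define the method. Section 4 proves stability and convergence for moderate $\lambda$. The additional constraint is derived in Section 5, and Section 6 deduces locking in two and three dimensions. Section 7 gives an explicit example, and Section 8 lists what remains open.

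## 2. Preliminaries

We take $d=2$ unless stated otherwise. Points are written $(x,y)$, the coordinate vectors are $e_1,e_2$, and $a\times b=a_1b_2-a_2b_1$.

### 2.1. Computational domain and meshes

A mesh $\mathcal T_h$ is a conforming partition of $\Omega$ into convex quadrilaterals $K=F_K([-1,1]^2)$, where

$$
F_K(\xi,\eta)=F_K(0,0)+a\xi+b\eta+c\,\xi\eta,\qquad J=\det DF_K>0. \tag{2.1}
$$

We assume that the singular values of $DF_K$ lie between two fixed positive multiples of $h$. The meshes are thus shape-regular and quasi-uniform.

A function $\theta\in C^\infty(\overline\Omega)$ is called *admissible* if it vanishes near the sides $x=0$ and $x=1$. Our special meshes depend on a number $\delta$ and a function $\varphi$ satisfying two conditions.

- **M1:** $0<\delta\le1/8$.
- **M2:** $\varphi-1$ is admissible and $|\varphi-1|\le1/3$.

Put $h=1/N$, $\rho=h/2$, $z_{ij}=(ih,jh)$ and $s=\delta\varphi^2$. The mesh $\mathcal T_h(\delta,\varphi)$ has the connectivity of the uniform $N\times N$ mesh and the vertices

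$$
X_{ij}=\begin{cases}z_{ij}+(-1)^{i+j}\rho\,s(z_{ij})\,e_1,&0<i<N,\\ z_{ij},&i=0\text{ or }i=N.\end{cases} \tag{2.2}
$$

Each vertex moves horizontally by at most $\delta h$. The elements are therefore trapezoids that partition $\Omega$, with shape constants independent of $\delta$, $\varphi$ and $N$.

Elements in the first or last column are called *lateral*, and the others are called *inner*. If $K$ has lower left vertex $X_{ij}$, we set

$$
\sigma_K=(-1)^{i+j},\qquad z_K=z_{ij}+(\rho,\rho).
$$

### 2.2. Finite element spaces

Let $Q_k$ denote the polynomials of degree at most $k$ in each variable. The serendipity space on $[-1,1]^d$ consists of the functions

$$
w=w_0+\sum_{i=1}^d\bigl(\xi_i^2-\tfrac13\bigr)w_i,\qquad w_0,\dots,w_d\in Q_1,\quad w_i\text{ independent of }\xi_i\ \ (i\ge1). \tag{2.3}
$$

Its dimension is 8 for $d=2$ and 20 for $d=3$. The space $V_h\subset H_0^1(\Omega)^d$ consists of the fields whose components pull back to (2.3) on each element. The space $M_h\subset L^2(\Omega)$ consists of the functions that pull back to $Q_1$, with no continuity imposed.

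We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $|\cdot|_k$ for the $H^k$ seminorm. The norm dual to $|\cdot|_1$ on $H_0^1$ is $\|\cdot\|_{-1}$. The mapped Gauss rule with nodes $\xi_i=\pm1/\sqrt3$ defines $(\cdot,\cdot)_h$ and $\|\cdot\|_h$. On the reference element this rule is exact for $Q_3$. Constants $c$ and $C$ never depend on $h$ or $\lambda$.

Every $v\in V_h$ has a decomposition

$$
v\circ F_K=v_0+v_a\xi+v_b\eta+v_c\xi\eta+\sum_{E\subset\partial K}w_E\psi_E. \tag{2.4}
$$

Here $\psi_E=\frac12(1-\xi^2)(1\pm\eta)$ for the edges $\eta=\pm1$, and $\psi_E=\frac12(1-\eta^2)(1\pm\xi)$ for the edges $\xi=\pm1$. The bilinear part interpolates $v$ at the vertices. The vector $w_E$ depends only on $v|_E$, so it is shared by neighbouring elements and vanishes on $\partial\Omega$. Scaling, the Cauchy–Schwarz inequality and the Poincaré inequality give

$$
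|v_a|+|v_b|+|v_c|+|w_E|\le C|v|_{1,K},\qquad
\sum_K|v|_{1,K}\le Ch^{-1}|v|_1,\qquad
\sum_{X}|v(X)|\le Ch^{-2}|v|_1, \tag{2.5}
$$

where $X$ runs over the vertices.

## 3. Finite element formulation

For $\lambda<\infty$, the reduced-integration method seeks $u_h\in V_h$ such that

$$
A_h(u_h,v):=(\varepsilon(u_h),\varepsilon(v))_h+\lambda(\operatorname{div}u_h,\operatorname{div}v)_h=(f,v)\qquad\forall v\in V_h. \tag{3.1}
$$

For $\lambda=\infty$, the second term is omitted, and the trial and test fields are required to satisfy $\|\operatorname{div}v\|_h=0$.

In reference coordinates,

$$
J\operatorname{div}v=v_\xi\times(b+c\xi)+(a+c\eta)\times v_\eta\in Q_2. \tag{3.2}
$$

Hence the Gauss rule is exact for $q\operatorname{div}v$ when $q\in M_h$ and $v\in V_h$. In particular,

$$
|(q,\operatorname{div}v)|=|(q,\operatorname{div}v)_h|\le\|q\|_{L^\infty}\|\operatorname{div}v\|_h. \tag{3.3}
$$

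Approximating a function $\pi\in C^\infty(\overline\Omega)$ by piecewise constants, we deduce

$$
|(\nabla\pi,v)|\le C_\pi\bigl(h|v|_1+\|\operatorname{div}v\|_h\bigr)\qquad\forall v\in V_h. \tag{3.4}
$$

**Remark 3.1.** The locking results use only the coercivity of the first term of (3.1). They therefore hold also when that term is integrated exactly. This covers selective reduced integration and the velocity of the mixed Stokes method on $V_h\times M_h$.

## 4. Stability and a priori error estimates

A single element has a zero-energy mode besides the rigid motions. We first check that the assembled method is nevertheless stable. The scalar estimate (4.1) is classical; see Zlámal [14].

**Lemma 4.1.** *Every $v\in V_h$ satisfies $\|\varepsilon(v)\|_h\ge c|v|_1$.*

*Proof.* At the Gauss points, a function (2.3) satisfies $\partial_iw=\partial_iw_0+2\xi_iw_i$. If these values vanish, then $w_i=0$ and $\partial_iw_0=0$ for every $i$, so $w$ is constant. Equivalence of norms on the reference element gives, for $d=2$ and $d=3$,

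$$
c|v|_1\le\|\nabla v\|_h\le C|v|_1. \tag{4.1}
$$

We also have the pointwise identity

$$
|\varepsilon(v)|^2=\tfrac12|\nabla v|^2+\tfrac12(\operatorname{div}v)^2-\sum_{i<j}(\partial_iv_i\,\partial_jv_j-\partial_iv_j\,\partial_jv_i). \tag{4.2}
$$

In the plane, the last sum is $\det\nabla v$. Since $J\det\nabla v=v_\xi\times v_\eta\in Q_3$, the Gauss rule integrates it exactly. Its integral vanishes because $v\in H_0^1(\Omega)^2$. Thus $\|\varepsilon(v)\|_h^2\ge\frac12\|\nabla v\|_h^2$. ∎

In particular, (3.1) has a unique solution for every $\lambda\in[1,\infty]$.

**Theorem 4.2** (A priori error estimate). *For $1\le\lambda<\infty$,*

$$
|u^\lambda-u_h|_1\le Ch\sqrt\lambda\,\|f\|.
$$

*Proof.* Write $u=u^\lambda$. On a convex polygon, $|u|_2+\lambda|\operatorname{div}u|_1\le C\|f\|$; see Brenner and Sung [3]. Let $Iu$ be the mapped bilinear interpolant of $u$, and let $G$ be the elementwise mean of $\nabla u$. Since $I$ reproduces affine fields,

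$$
|u-Iu|_1+\|G-\nabla Iu\|_h\le Ch|u|_2.
$$

Let $S(H)$ be the symmetric part of a matrix $H$ plus $\lambda\operatorname{tr}H$ times the identity. Put $e=u_h-Iu$. The rule integrates $S(G):\nabla e$ exactly, so

$$
\begin{aligned}
A_h(e,e)&=(S(\nabla u)-S(G),\nabla e)+(S(G-\nabla Iu),\nabla e)_h\\
&\le Ch\,|S(\nabla u)|_1|e|_1+Ch\sqrt\lambda\,|u|_2\,A_h(e,e)^{1/2}.
\end{aligned}
$$

Lemma 4.1 and the triangle inequality complete the proof. ∎

## 5. An additional constraint on smooth fields

We now construct a bounded pressure $q_h\in M_h$ for which $v\mapsto h^{-2}(q_h,\operatorname{div}v)$ is close to a smooth load. In Lemmas 5.2–5.4, constants may depend on $\varphi$. We take $h$ so small that $\varphi=1$ within distance $3h$ of the two vertical sides.

### 5.1. The role of the edge jumps

The first lemma separates the action of a pressure on the vertex unknowns from its action on the edge unknowns.

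**Lemma 5.1.** *Let $q\circ F_K=\alpha\xi+\beta\eta+\gamma\xi\eta$, and define*

$$
r^\pm=(\gamma\pm3\alpha)b+2\beta c,\qquad t^\pm=(\gamma\pm3\beta)a+2\alpha c.
$$

*The terms of (2.4) contribute as follows to $\int_Kq\operatorname{div}v$.*

- *The edge $\eta=\pm1$ contributes $\mp\frac49\,w_E\times r^\pm$.*
- *The edge $\xi=\pm1$ contributes $\pm\frac49\,w_E\times t^\pm$.*
- *The bilinear part contributes*

$$
L_K(v)=\tfrac43\bigl[\alpha(v_a\times c+a\times v_c)+\beta(v_c\times b+c\times v_b)\bigr]. \tag{5.1}
$$

*Proof.* For $v=\frac12w(1-\xi^2)(1\pm\eta)$, formula (3.2) reads

$$
J\operatorname{div}v=-w\times\bigl[\xi(1\pm\eta)(b+c\xi)\pm\tfrac12(1-\xi^2)(a+c\eta)\bigr].
$$

The moments of the bracket against $\xi$, $\eta$ and $\xi\eta$ are $\frac43b$, $\pm\frac89c$ and $\pm\frac49b$. This proves the first assertion. Exchanging $\xi$ and $\eta$ reverses the sign of (3.2) and proves the second.

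For the bilinear part,

$$
J\operatorname{div}v=(v_a+v_c\eta)\times(b+c\xi)+(a+c\eta)\times(v_b+v_c\xi).
$$

The coefficient of $\xi\eta$ is zero. The coefficients of $\xi$ and $\eta$ are the two expressions in parentheses in (5.1). ∎

After summation over the mesh, the unknown $w_E$ is therefore multiplied only by the jump of $r$ or $t$ across $E$.

### 5.2. Construction of the pressure

Define

$$
\Gamma=\varphi^{-3},\qquad A=\tfrac13\Gamma_y=-\varphi^{-4}\varphi_y,\qquad B=\tfrac13\Gamma_x=-\varphi^{-4}\varphi_x,\qquad R=\delta\varphi^{-2}(\varphi_{yy}-\varphi_{xx}).
$$

Since $s=\delta\varphi^2$, differentiation gives

$$
\Gamma s_x+2Bs=0,\qquad \Gamma s_y+2As=0. \tag{5.2}
$$

It also gives $Bs_x+(sB)_x=-\delta\varphi^{-2}\varphi_{xx}$ and $As_y+(sA)_y=-\delta\varphi^{-2}\varphi_{yy}$. Consequently,

$$
R+As_y+(sA)_y-Bs_x-(sB)_x=0,\qquad sR=\delta^2(\varphi_{yy}-\varphi_{xx}). \tag{5.3}
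$$

We define $q_h$ on $\mathcal T_h(\delta,\varphi)$ by giving its coefficients in the form used in Lemma 5.1. On an inner element, with $\sigma=\sigma_K$ and all functions evaluated at $z_K$, set

$$
\alpha=\rho A+\sigma\rho^2R,\qquad \beta=\rho B,\qquad \gamma=\Gamma. \tag{5.4}
$$

On a lateral element, set

$$
\alpha=0,\qquad \beta=\pm1,\qquad \gamma=-2, \tag{5.5}
$$

with the upper sign in the left column and the lower sign in the right column. Then $\|q_h\|_{L^\infty}\le C$.

**Lemma 5.2** (Element geometry). *On an inner element, with $s$ and its derivatives evaluated at $z_K$,*

$$
a=\bigl(\rho+\sigma\rho^2s_y+O(\rho^4)\bigr)e_1,\qquad
b=\rho e_2+\bigl(\sigma\rho^2s_x+O(\rho^4)\bigr)e_1,\qquad
c=\bigl(\sigma\rho s+O(\rho^3)\bigr)e_1.
$$

*On a lateral element, $a=\rho e_1$ and $b=\rho e_2\pm c$, with the signs of (5.5).*

*Proof.* On an inner element, the vertex $(\xi,\eta)\in\{\pm1\}^2$ is displaced by

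$$
\sigma\rho\,\xi\eta\,s\bigl(z_K+\rho(\xi,\eta)\bigr)e_1.
$$

Write the bilinear interpolant of these four values of $s$ as $S_0+S_1\xi+S_2\eta+S_3\xi\eta$. Taylor's formula gives

$$
S_0=s+O(\rho^2),\qquad S_1=\rho s_x+O(\rho^3),\qquad S_2=\rho s_y+O(\rho^3).
$$

At the vertices, multiplication by $\xi\eta$ turns this interpolant into $S_3+S_2\xi+S_1\eta+S_0\xi\eta$. The first assertion follows.

On a lateral element, the displacement is $\pm\frac12\sigma\rho\delta\,\eta(1\pm\xi)e_1$. This gives the second assertion. ∎

### 5.3. Estimates of the edge and vertex contributions

**Lemma 5.3** (Edge contributions). *For every $v\in V_h$,*

$$
\Bigl|(q_h,\operatorname{div}v)-\sum_KL_K(v)\Bigr|\le Ch^3|v|_1.
$$

*Proof.* By Lemma 5.1 and (2.5), it suffices to prove that the jumps of $r$ and $t$ across interior edges are $O(\rho^4)$.

On an inner element, Lemma 5.2 and (5.4) give

$$
\begin{aligned}
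\rho^{-1}r^\pm&=\bigl[\Gamma\pm\rho\Gamma_y\pm3\sigma\rho^2R\bigr]e_2+\bigl[\sigma\rho(\Gamma s_x+2Bs)\pm3\sigma\rho^2As_x\bigr]e_1+O(\rho^3),\\
\rho^{-1}t^\pm&=\bigl[\Gamma\pm\rho\Gamma_x+\sigma\rho(\Gamma s_y+2As)\pm3\sigma\rho^2Bs_y+2\rho^2sR\bigr]e_1+O(\rho^3).
\end{aligned}
$$

The terms with the factor $\sigma\rho$ vanish by (5.2). Expanding the remaining terms about the midpoint of the corresponding edge of the uniform mesh, we find

$$
\begin{aligned}
\rho^{-1}r^\pm&=\Bigl[\bigl(\Gamma-\tfrac12\rho^2\Gamma_{yy}\bigr)e_2\pm3\sigma\rho^2(Re_2+As_xe_1)\Bigr](z_K\pm\rho e_2)+O(\rho^3),\\
\rho^{-1}t^\pm&=\Bigl[\Gamma-\tfrac12\rho^2\Gamma_{xx}+2\rho^2sR\pm3\sigma\rho^2Bs_y\Bigr](z_K\pm\rho e_1)\,e_1+O(\rho^3).
\end{aligned}
$$

Two elements sharing an edge have the same evaluation point. They also have the same value of $\pm\sigma$, because both signs change across the edge. Hence the jumps between inner elements are $O(\rho^4)$.

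On a lateral element, $r^+=r^-=-2b\pm2c=-2\rho e_2$, so there is no jump along a lateral column. On the side facing the interior, $t=(-2+3)a=\rho e_1$. The adjacent inner element has $(\alpha,\beta,\gamma)=(0,0,1)$ and $a=\rho e_1$ exactly. That jump is therefore zero as well. ∎

**Lemma 5.4** (Vertex contributions). *Let*

$$
g=\tfrac13\nabla\Gamma_{xy}+\delta^2\,\partial_x(\varphi_{yy}-\varphi_{xx})\,e_2.
$$

*For every $v\in V_h$,*

$$
\Bigl|\sum_KL_K(v)-\frac{h^2}{12}(g,v)\Bigr|\le Ch^3|v|_1.
$$

*Proof.* Write $v=(U,W)$, and use the subscripts $a,b,c$ of (2.4) for its components.

On a lateral element, $v$ vanishes on the side $\xi=\mp1$, so $v_c=\pm v_b$. Therefore

$$
L_K(v)=\tfrac43\,v_b\times(b\mp c)=\tfrac43\rho\,U_b.
$$

Here $4U_b$ is the increment of $U$ along the side facing the interior. These increments telescope along the column. Their sum is zero, since $U=0$ at $y=0$ and at $y=1$.

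On an inner element, (5.1) becomes

$$
L_K(v)=\tfrac43\bigl[\alpha(a_1W_c-c_1W_a)+\beta(\rho U_c-b_1W_c+c_1W_b)\bigr].
$$

Inserting (5.4) and Lemma 5.2 gives

$$
\begin{aligned}
L_K(v)=\tfrac43\rho^2\Bigl[&BU_c+AW_c-\rho sR\,W_a\\
&+\sigma\rho(R+As_y-Bs_x)W_c+\sigma s(BW_b-AW_a)\Bigr]+O(\rho^4)|v|_{1,K}.
\end{aligned} \tag{5.6}
$$

By (2.5), the remainders sum to $O(h^3)|v|_1$. The functions $A$, $B$ and $R$ vanish on the lateral columns, so we may sum the bracket over all elements.

We now rearrange this sum by vertices. Let $w$ be $U$ or $W$, and put $w_{ij}=w(X_{ij})$ and $\tau_{ij}=(-1)^{i+j}$. The numbers $w_a,w_b,w_c$ are the averages of $\xi w,\eta w,\xi\eta w$ over the four corners. If $X_{ij}$ is the corner $(\xi,\eta)$ of $K$, then

$$
z_K=z_{ij}-\rho(\xi,\eta),\qquad \sigma_K=\tau_{ij}\,\xi\eta.
$$

Boundary values vanish, and each interior vertex belongs to four elements. For smooth $G$, Taylor's formula thus gives

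$$
\begin{aligned}
\sum_KG(z_K)w_c&=\sum_{ij}w_{ij}\bigl(\rho^2G_{xy}+O(\rho^4)\bigr),\\
\sum_KG(z_K)w_a&=\sum_{ij}w_{ij}\bigl(-\rho G_x+O(\rho^3)\bigr),\\
\sum_K\sigma_KG(z_K)w_c&=\sum_{ij}\tau_{ij}w_{ij}\bigl(G+O(\rho^2)\bigr),\\
\sum_K\sigma_KG(z_K)w_a&=\sum_{ij}\tau_{ij}w_{ij}\bigl(-\rho G_y+O(\rho^3)\bigr),\\
\sum_K\sigma_KG(z_K)w_b&=\sum_{ij}\tau_{ij}w_{ij}\bigl(-\rho G_x+O(\rho^3)\bigr),
\end{aligned}
$$

where the functions on the right are evaluated at $z_{ij}$. The sum of the brackets in (5.6) is consequently

$$
\begin{aligned}
\sum_{ij}\Bigl\{&\rho^2\bigl[B_{xy}U_{ij}+\bigl(A_{xy}+(sR)_x\bigr)W_{ij}\bigr]\\
&+\rho\,\tau_{ij}\bigl[R+As_y-Bs_x-(sB)_x+(sA)_y\bigr]W_{ij}+O(\rho^3)|v(X_{ij})|\Bigr\}.
\end{aligned}
$$

By (5.3), the oscillating term vanishes and the first bracket equals $g(z_{ij})\cdot v(X_{ij})$. Using (2.5) and $\frac43\rho^4=h^4/12$, we obtain

$$
\sum_KL_K(v)=\frac{h^4}{12}\sum_{ij}g(z_{ij})\cdot v(X_{ij})+O(h^3)|v|_1.
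$$

Finally, Lemma 5.2 shows that $|K|=4\,a\times b=h^2+O(h^3)$. If $X_{ij}$ is the lower left vertex of $K$, then

$$
\Bigl|\int_Kg\cdot v-h^2g(z_{ij})\cdot v(X_{ij})\Bigr|\le C\bigl(h^3|v(X_{ij})|+h^2|v|_{1,K}\bigr).
$$

By (2.5), these errors sum to at most $Ch|v|_1$. This proves the lemma. ∎

For admissible $\theta$, define the load

$$
g_\theta=\partial_x(\theta_{yy}-\theta_{xx})\,e_2.
$$

**Proposition 5.5.** *Let $\theta$ be admissible, let $\delta$ satisfy M1, and choose $\kappa>0$ with $|\kappa\theta|\le1/3$. On $\mathcal T_h(\delta,1+\kappa\theta)$, for all sufficiently small $h$,*

$$
|(g_\theta,v)|\le C\bigl(h|v|_1+h^{-2}\|\operatorname{div}v\|_h\bigr)\qquad\forall v\in V_h. \tag{5.7}
$$

*The constant depends only on $\theta$, $\kappa$ and $\delta$.*

*Proof.* Lemmas 5.3 and 5.4, together with (3.3), give (5.7) with $g$ in place of $g_\theta$. Since $g=\frac13\nabla\Gamma_{xy}+\kappa\delta^2g_\theta$, the result follows from (3.4). ∎

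## 6. Locking estimates

### 6.1. The eight-node quadrilateral

Proposition 5.5 says that discretely incompressible fields are almost orthogonal to $g_\theta$. We next show that, up to gradients, such constraints approximate every load.

**Lemma 6.1.** *The fields $g_\theta+\nabla\pi$, with $\theta$ admissible and $\pi\in C^\infty(\overline\Omega)$, are dense in $H^{-1}(\Omega)^2$.*

*Proof.* These fields form a linear space. By the Hahn–Banach theorem, it suffices to show that a field $v=(U,W)\in H_0^1(\Omega)^2$ annihilating this space is zero. Such a field satisfies $\operatorname{div}v=0$ and $\int_\Omega W=(\nabla y,v)=0$.

Extend $W$ by zero to the strip $\Sigma=(0,1)\times\mathbb R$, and put $Z=W_x\in L^2(\Sigma)$. Every $\theta\in C_c^\infty(\Sigma)$ restricts to an admissible function. Hence

$$
(\partial_x-\partial_y)(\partial_x+\partial_y)Z=0\quad\text{in }\Sigma
$$

in the sense of distributions. Since $\Sigma$ is convex, $(\partial_x+\partial_y)Z$ depends only on $x+y$, and $(\partial_x-\partial_y)Z$ depends only on $x-y$.

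Apart from the two diagonals of the square, every line $x\pm y=\text{const}$ meets the open set $\Sigma\setminus\overline\Omega$, where $Z=0$. It follows that $\nabla Z=0$ off the diagonals. Thus $Z$ is constant on each of the four components of their complement in $\Sigma$, and it is zero on the two unbounded components.

Since $W=0$ at $x=0$ and at $x=1$, integration in $x$ yields

$$
W=c_0\min(x,1-x,y,1-y)\quad\text{in }\Omega
$$

for a constant $c_0$. The condition $\int_\Omega W=0$ forces $c_0=0$. Then $U_x=-W_y=0$, and the boundary condition gives $U=0$. ∎

**Theorem 6.2** (Complete locking). *Let $f\in L^2(\Omega)^2$. For $h=1/N$, let $\lambda_h\in[1,\infty]$ satisfy $\lambda_hh^4\to\infty$. There are meshes of the form (2.2), with*

$$
\max_{i,j}|X_{ij}-z_{ij}|=o(h),
$$

*on which the solutions of (3.1) with $\lambda=\lambda_h$ satisfy*

$$
|u_h|_1\to0.
$$

*If $f$ is not a gradient, then*

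$$
\frac{\|u^{\lambda_h}-u_h\|}{\|u^{\lambda_h}\|}\to1,\qquad
\frac{|u^{\lambda_h}-u_h|_1}{|u^{\lambda_h}|_1}\to1.
$$

*Proof.* For each $n\ge8$, use Lemma 6.1 to choose $\theta_n$ and $\pi_n$ with

$$
\|f-g_{\theta_n}-\nabla\pi_n\|_{-1}\le1/n.
$$

Take $\delta_n=1/n$ and $\varphi_n=1+\kappa_n\theta_n$, with $\kappa_n>0$ small enough for M2. By Proposition 5.5 and (3.4), there is a constant $C_n$ such that, on $\mathcal T_h(\delta_n,\varphi_n)$ and for small $h$,

$$
|(f,v)|\le(n^{-1}+C_nh)|v|_1+C_nh^{-2}\|\operatorname{div}v\|_h\qquad\forall v\in V_h. \tag{6.1}
$$

Testing (3.1) with $u_h$ and applying Lemma 4.1 gives

$$
c|u_h|_1^2+\lambda_h\|\operatorname{div}u_h\|_h^2\le(f,u_h).
$$

When $\lambda_h=\infty$, the second term is absent and $\|\operatorname{div}u_h\|_h=0$. In either case, (6.1) implies

$$
|u_h|_1\le C_0\bigl(n^{-1}+C_nh+C_n(\lambda_hh^4)^{-1/2}\bigr). \tag{6.2}
$$

The constant $C_0$ does not depend on $n$, because all the meshes have common shape constants.

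Choose a strictly increasing sequence $N_n$ so that, for every $N\ge N_n$, estimate (6.2) holds and its right-hand side is at most $2C_0/n$. For $N_n\le N<N_{n+1}$, use the mesh $\mathcal T_h(\delta_n,\varphi_n)$. Its vertices move by at most $h/n$, and $|u_h|_1\le2C_0/n$. This proves the first assertion.

If $f$ is not a gradient, then $u^\infty\ne0$ by de Rham's theorem [12]. Comparing the energy of the minimizer $u^\lambda$ with that of the divergence-free field $u^\infty$ gives

$$
(f,u^\lambda)\ge(f,u^\infty)=\|\varepsilon(u^\infty)\|^2>0.
$$

Thus $\|u^\lambda\|$ and $|u^\lambda|_1$ are bounded below independently of $\lambda$. The two limits follow. ∎

### 6.2. The twenty-node brick

We extrude a plane mesh into $N$ layers of thickness $h$ to obtain a hexahedral mesh of the unit cube. On this mesh we consider (3.1) with the twenty-node space and the 2×2×2 rule.

**Theorem 6.3.** *Let $f=(f_1(x,y),f_2(x,y),0)$ be square integrable, and let $\lambda_hh^4\to\infty$. Extrude the meshes that Theorem 6.2 provides for $(f_1,f_2)$. For small $h$ the discrete problem has a unique solution, and $|u_h|_1\to0$. If $f$ is not a gradient, the relative $L^2$ and $H^1$ errors tend to one.*

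*Proof.* We first establish coercivity. On the uniform mesh of cubes, each summand of the last term of (4.2) is a two-dimensional Jacobian determinant. Fix the remaining coordinate at a Gauss level. The argument of Lemma 4.1 shows that the quadrature sum over that plane is zero. Thus $\|\varepsilon(v)\|_h^2\ge\frac12\|\nabla v\|_h^2$ on the uniform mesh.

The extruded mesh is the image of the uniform mesh under a piecewise trilinear map whose derivative differs from the identity by $O(\delta)$. This map preserves the discrete space and the Gauss points. It changes gradients and quadrature weights by relative amounts $O(\delta)$. On the extruded mesh, therefore,

$$
\|\varepsilon(v)\|_h^2\ge\bigl(\tfrac12-C\delta\bigr)\|\nabla v\|_h^2.
$$

Since $\delta\to0$ along our sequence, (4.1) gives uniform coercivity for small $h$.

For $v\in V_h$, set $\bar v(x,y)=\int_0^1(v_1,v_2)\,dz$. This field belongs to the plane eight-node space. It satisfies $|\bar v|_1\le|v|_1$ and $(f,v)=((f_1,f_2),\bar v)$.

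Along the vertical line through a plane Gauss point, $\operatorname{div}v$ is piecewise quadratic. The two-point rule integrates it exactly, and $\int_0^1\partial_zv_3\,dz=0$. Hence $\operatorname{div}\bar v$ at that point is the weighted mean of $\operatorname{div}v$ over the Gauss points on the line. By the Cauchy–Schwarz inequality,

$$
\|\operatorname{div}\bar v\|_h\le\|\operatorname{div}v\|_h.
$$

Applying (6.1) to $\bar v$ now gives (6.1) for $v$. The rest of the proof of Theorem 6.2 applies unchanged. ∎

## 7. An explicit example

For a load of the form $g_\theta$, no diagonal argument is needed. Let $\theta\in C_c^\infty(\Omega)$ be any nonzero function with $|\theta|\le1/3$, and let $\delta$ satisfy M1. Use the meshes $\mathcal T_h(\delta,1+\theta)$, whose moved vertices are

$$
X_{ij}=z_{ij}+\tfrac12(-1)^{i+j}\delta h\,\bigl(1+\theta(z_{ij})\bigr)^2e_1,\qquad 0<i<N.
$$

The curl of $g_\theta$ is $\partial_x^2(\theta_{yy}-\theta_{xx})$. Taking Fourier transforms shows that it is nonzero, so $g_\theta$ is not a gradient. For $f=g_\theta$, the exact solutions therefore stay away from zero. In contrast, Proposition 5.5 and the energy estimate give

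$$
|u_h|_1\le C\bigl(h+(\lambda h^4)^{-1/2}\bigr).
$$

For an arbitrary load on these same meshes, the energy estimate and (5.7) give

$$
|(g_\theta,u_h)|\le C\bigl(h+(\lambda h^4)^{-1/2}\bigr)\|f\|.
$$

Suppose that $\lambda h^4\to\infty$. Then $u_h$ cannot converge to $u^\infty$, even in the sense of distributions, unless $(g_\theta,u^\infty)=0$. This is a linear condition on $f$, and it fails for $f=g_\theta$. The loads that satisfy it form a closed hyperplane in $L^2(\Omega)^2$.

## 8. Conclusions

Reduced integration does not make the eight-node quadrilateral or the twenty-node brick locking-free on general shape-regular meshes. In the plane, for any load, an asymptotically vanishing distortion of the square mesh drives the computed displacement to zero. The elastic part of the discrete energy is uniformly coercive on these meshes, so the failure comes from the discrete incompressibility condition.

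Two related questions are not decided here. First, the plane method converges when $\lambda h^2\to0$ and can lock completely when $\lambda h^4\to\infty$, and we have not located the threshold between these regimes. Second, the construction does not apply to the nine-node element, whose interior unknowns detect the linear part of $q_h$.
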